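\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Robust Dynamical Quantum Phase Transitions of Spinor Condensates\\ Correspond Exactly to the Ground State and the Highest Energy Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamical quantum phase transition of a spin-1 condensate has been observed at a critical point of its highest energy level. Here, we prove a general form of this correspondence together with its converse. We consider quenches from an antiferromagnetic state for any integer spin, any unsaturated magnetization, any finite number of orbitals and arbitrary two-body interactions that conserve magnetization. While the initial condensate is the ground state or the highest level, the number of transferred atoms stays bounded at all times, uniformly in the atom number $N$ and under all small changes of the couplings. Between the critical points of these two levels, arbitrarily small changes of the couplings raise this number to at least $N^{1-\varepsilon}$ for any $\varepsilon>0$, even if the condensate is linearly stable. The correspondence is therefore exact, also at first-order transitions. The short-time peak used in experiments need not obey it, as we show for a spin-2 condensate.
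\end{abstract}

\maketitle

Quench experiments have made phase transitions far from equilibrium accessible to measurement~\cite{Heyl,Marino}. Such a dynamical quantum phase transition appears either as a singularity of the Loschmidt echo in time or as a non-analytic dependence of a long-time order parameter on the final Hamiltonian. We are concerned with the second kind. In a sodium condensate, one such transition lies at a critical point of the ground state~\cite{Yang}. Following a proposal in Ref.~\cite{Dag}, Tian \emph{et al.}~\cite{Tian} observed another at a critical point of the highest level with fixed magnetization. They also pointed to the open question of whether a dynamical transition with no ground-state counterpart has one in an excited state.

Later work mapped the excited-state phase diagram of single-mode spin-1 condensates~\cite{Feldmann,MeyerHoppe} and showed that coherent initial states can probe intermediate levels~\cite{Zhou,Niu}. Dynamical and excited-state transitions were also linked in collective models with symmetry-breaking eigenstates~\cite{Corps}. Beyond the single-mode approximation, spin--spatial resonances and chaos have been found~\cite{Jie,Wills,Reyes}. To our knowledge, no converse has been established. The difficulty is that a condensate in the interior of the spectrum can be linearly stable, so that it appears frozen although energy conservation does not protect it.

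In this paper, we settle the question for quenches from the antiferromagnetic (AFM) state, under the requirement that a phase survive small perturbations of the Hamiltonian. We prove that the AFM state is frozen in this robust sense only while it is the ground state or the highest level. No integrability is assumed, and no approximation is made to the many-body dynamics.

Our system consists of $N$ bosons of integer spin $f\ge1$. Each Zeeman level carries a finite, nonzero number of orbitals, and mode $j$ has magnetic quantum number $m_j$. With $\hbar=1$, the Hamiltonian is
\begin{equation}
H(\theta)=\sum_{ij}h_{ij}a_i^\dagger a_j+\frac1{2N}\sum_{ijkl}w_{ijkl}a_i^\dagger a_j^\dagger a_ka_l .
\label{H}
\end{equation}
The couplings $\theta=(h,w)$ range over the real vector space $\mathcal C$ of all choices for which $H$ is Hermitian and conserves $L_z=\sum_jm_jn_j$, where $n_j=a_j^\dagger a_j$. We work in the sector $L_z=m_zfN$, with $m_z$ rational and $|m_z|<1$. We put $\nu_\pm=(1\pm m_z)/2$ and let $N$ run over the values for which $\nu_\pm N$ are integers. The observable is
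\begin{equation}
V=\sum_j\left(1-m_j^2/f^2\right)n_j ,
\end{equation}
which for $f=1$ counts the atoms with $m=0$. A quadratic Zeeman shift replaces $H(\theta)$ by $H(\theta_q)=H(\theta)-qV$.

As in Ref.~\cite{Tian}, the quench starts from $q=-\infty$. The initial state $\Psi$ is thus the ground state of $H$ compressed to the subspace $V=0$. We study
\begin{equation}
\Theta_N=\sup_t\langle V(t)\rangle,\qquad
\overline V_N=\lim_{T\to\infty}\frac1T\int_0^T\!\langle V(t)\rangle\,dt ,
\end{equation}
which satisfy $\overline V_N\le\Theta_N\le N$.

Let $\cE(\psi)$ and $v(\psi)$ be the mean-field values of $H/N$ and $V/N$ on normalized one-particle states with the given magnetization. We identify states that differ by a global phase and a rotation about $z$. Our only assumption is that, on the set $v=0$, $\cE$ has a unique and nondegenerate minimizer $u$. This is automatic in the single-mode approximation, where the set is one point. With $e_*=\cE(u)$, define
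\begin{equation}
\begin{aligned}
q_g&=\sup\{q:\ \min(\cE-qv)=e_*\},\\
q_h&=\inf\{q:\ \max(\cE-qv)=e_*\}.
\end{aligned}
\end{equation}
These are the critical points, of whatever order, at which the ground state and the highest level leave the AFM phase. The first is always finite. The second is finite when the levels $m=\pm f$ have one orbital each, and is $+\infty$ otherwise.

\emph{Theorem.} (a) If $q<q_g$ or $q>q_h$, there is a constant $C$ such that $\Theta_N\le C$ for all $N$ and all couplings in a neighborhood of $\theta_q$.

(b) If $q_g<q<q_h$ and $\varepsilon>0$, then for all sufficiently large $N$ any given neighborhood of $\theta_q$ contains couplings with $\Theta_N\ge N^{1-\varepsilon}$.

(c) If $q_g<q<q_h$ and $u$ is a nondegenerate local extremum of $\cE-qv$, the couplings in (b) can be chosen so that $\overline V_N\ge cN$, with $c>0$ independent of $N$.

The exponent
\begin{equation}
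\alpha(q)=\lim_{\delta\to0}\lim_{N\to\infty}
\frac{\ln\left[1+\sup_{|\theta'-\theta_q|<\delta}\Theta_N(\theta')\right]}{\ln N}
\end{equation}
is therefore $0$ for $q<q_g$ and for $q>q_h$, and is $1$ between them. It jumps at the critical points of the two extreme levels and nowhere else. There is also a version for fixed couplings. In the open set of couplings for which $u$ is neither a global minimum nor a global maximum, a dense $G_\delta$ subset has $\limsup_N\ln\Theta_N/\ln N=1$.

The proof is in the Supplemental Material. Part (a) follows from energy conservation. If the condensate is linearly unstable, quantum fluctuations become macroscopic in a time of order $\ln N$, as expected from truncated Wigner theory~\cite{Mathew}. The essential case is a stable condensate in the interior of the spectrum. It is then an approximate eigenstate, and a small change of the couplings sweeps a finite fraction of all levels past its energy. We show that a generic sweep meets no exact crossing, so that each passing level must hybridize. We then construct a sweep on which this happens with a strongly depleted level while all weakly depleted levels are off resonance.

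The distinction between approximate and true eigenstates goes back to Arnold~\cite{Arnold}, and the mechanism is dynamical tunneling~\cite{Davis}. Following eigenvalues as they flow past an approximate eigenstate is an idea used by Hassell~\cite{Hassell}. The rule of von Neumann and Wigner~\cite{vNW} does not apply directly, since the number of couplings is fixed while the Hilbert space grows with $N$. We therefore prove it for the family~\eqref{H}.

We now apply the theorem to three systems. The single-mode spin-1 condensate of Ref.~\cite{Tian} has $H=c_2\mathbf L^2/2N-qV$ with $c_2>0$. In terms of $\rho_0=v$ and the spinor phase $\phi$, its energy relative to $e_*$ is
\begin{equation}
\rho_0\Big[c_2(1-\rho_0)+c_2\sqrt{(1-\rho_0)^2-m_z^2}\,\cos\phi-q\Big].
\end{equation}
This gives $q_{g,h}=c_2(1\mp\sqrt{1-m_z^2})$. The measured boundaries are thus the exact limits of robust freezing.

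Next, take a single-mode spin-2 condensate with $H=c_1\mathbf L^2/2N-qV$, $c_1>0$ and $m_z=0$. In the small amplitudes $z_0$ and $z_{\pm1}$, the quadratic part of the energy is
\begin{equation}
c_1|z_1+z_{-1}^*|^2-q\left(\tfrac34|z_1|^2+\tfrac34|z_{-1}|^2+|z_0|^2\right).
\end{equation}
For $0<q<8c_1/3$ the condensate is unstable, and Lemma 1 below gives a macroscopic peak at a time of order $\ln N$. For $q>8c_1/3$ the form is negative definite. Bogoliubov theory is then accurate for $t\ll\sqrt N$, and the peak disappears. However, the spinor $(1,1,1,1,1)/\sqrt5$ has $v=1/2$ and transverse spin $(4+2\sqrt6)/5$, so
\begin{equation}
q_h\ge\frac{40+16\sqrt6}{25}\,c_1\approx3.17\,c_1>\frac83\,c_1 .
\end{equation}
The highest level therefore has a first-order transition, and it is not located where the short-time peak vanishes. By part (c), the long-time average can be macroscopic at couplings arbitrarily close to any point of $8c_1/3<q<q_h$. The robust dynamical transition occurs at $q_h$.

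Finally, suppose that the levels $m=\pm f$ have a second spatial orbital. Then $q_h=+\infty$, and the only robust transition is that of the ground state. The transition at $2c_2$ may still be sharp on experimental time scales, but at infinite time its robustness requires the single-mode restriction.

The theorem has limits. Parts (b) and (c) concern the worst case in a neighborhood, and say nothing about one prescribed Hamiltonian or about almost every coupling. The resonances we construct are slow, so they do not explain the relaxation seen in Ref.~\cite{Tian}. For a stable saddle point we obtain $N^{1-\varepsilon}$, and have not proved a bound proportional to $N$. We also do not treat infinitely many orbitals or initial states with macroscopic $V$, such as those of Refs.~\cite{Zhou,Niu}.

In summary, we have shown that the robust frozen phases of a quenched AFM spinor condensate are exactly the AFM phases of its ground state and highest level. This turns the correspondence observed for spin 1 into a necessary and sufficient condition, valid for every integer spin and for both continuous and first-order transitions.

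\begin{widetext}
\section{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

This supplement proves the theorem. We expand around the condensate and derive part (a), then establish three lemmas, and finally combine them to obtain parts (b) and (c). We absorb the given value of $q$ into $\theta$. The letters $C$ and $c$ denote positive constants independent of $N$, and $d$ is the number of modes.

\medskip\noindent\emph{Expansion around the condensate.}
Choose the orbitals so that $u$ occupies two modes, with $m=\pm f$. The other $r=d-2$ modes have occupations $n=(n_1,\dots,n_r)$ and total number $\cN\ge V$. The conservation laws fix the two condensate populations to be
\begin{equation}
\nu_\pm N-\tfrac12\sum_j(1\pm m_j/f)\,n_j .
\label{pop}
\end{equation}
The sector is thus spanned by those number states of an $r$-mode Fock space for which~\eqref{pop} gives nonnegative integers. Its dimension is of order $N^r$. Integrality means that the \emph{residue} of $\sum_j(f+m_j)n_j$ modulo $2f$ is zero.

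As in Ref.~\cite{LNSS}, the condensate operators become square roots of~\eqref{pop}. For $\cN\le\delta_0N$, with $\delta_0$ small, $H$ is a finite sum of terms $N^{1-k/2}M\,g(n/N,1/N)$. Here $M$ is a monomial of degree $k\le4$ in the $a_j,a_j^\dagger$, and $g$ is smooth. Taylor expansion gives
\begin{equation}
H=Ne_*+B+\sum_{k\ge1}N^{-k/2}H_k .
\label{exp}
\end{equation}
The monomials of $H_k$ have degree at most $k+2$ and the parity of $k$. Stopping at $k=K$ leaves an error of norm $O\big(L(L/N)^{(K+1)/2}\big)$ on the states with $\cN\le L$, for $1\le L\le\delta_0N$. Up to a constant, $B$ is the Weyl quantization of the quadratic part of $\cE$ at $u$.

Conservation of the residue forbids terms that contain exactly one operator with $|m_j|<f$. The other linear terms vanish because $u$ minimizes $\cE$ on $v=0$. This is why~\eqref{exp} has no term of order $\sqrt N$. The same rule shows that $B$ does not couple the modes with $|m_j|=f$ to the rest. It also shows that $\cE(\psi)$ is within $O(v)$ of its value at a nearby point with $v=0$, which gives the finiteness statements for $q_g$ and $q_h$.

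We say that an operator $A$ has \emph{order} $k$ if it changes the $n_j$ by bounded amounts and $\|A\,1_{\cN=p}\|\le C(p+1)^{k/2}$ for all $p$. If $A$ is Hermitian, then $\pm A\le C(\cN+1)^{k/2}$. Consider finite sums of terms $L^{-l}M\,g(n/L)$, where $2l$ is a nonnegative integer, $\deg M\le k+2l$, and $g$ is smooth with compact support. They have order $k$ uniformly in $L\ge1$. The commutator of such a sum with another one of order $k'$, or with a polynomial of degree $k'$, is such a sum of order $k+k'-2$. Indeed, every term contains either a contraction $[a_j,a_j^\dagger]$ or a finite difference of $g$, which costs $1/L$. Below, $\chi$ is a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\medskip\noindent\emph{Energy bounds and proof of part (a).}
We use the quantitative de Finetti theorem~\cite{CKMR}. It states that the one- and two-body density matrices of any $N$-boson state are within $O(d/N)$, in trace norm, of those of a mixture of product states. Hence an operator of the form~\eqref{H} is bounded below by $-C$ whenever its mean-field energy is nonnegative on the unit sphere.

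For large $\Lambda$, $u$ is the unique, nondegenerate minimizer of $\cE+\Lambda v$ at the given magnetization. Let $x(\psi)$ be the fraction of atoms outside the two condensate modes, and let $y(\psi)$ be the deviation of the magnetization from its prescribed value. Let $p$ be the Lagrange multiplier at $u$. For small $c$ and large $C$,
\[
\cE+\Lambda v-e_*-cx-py+Cy^2\ge0
\]
on the whole sphere. Near $u$ this follows from the Hessian, and elsewhere from compactness. The operators corresponding to the last two terms are $O(1)$ on the sector. Therefore
\begin{equation}
H-Ne_*+\Lambda V\ge c\,\cN-C .
\label{coer}
\end{equation}
A unique nondegenerate extremum varies smoothly under perturbation, so the constants are locally uniform in $\theta$.

The state $n=0$ has energy $Ne_*+O(1)$. Together with~\eqref{coer}, this gives
\begin{equation}
\langle H\rangle_\Psi=Ne_*+O(1),\qquad \langle\cN\rangle_\Psi\le C .
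\label{init}
\end{equation}
The states $\Psi$ therefore form a precompact sequence in Fock space. Testing their eigenvalue equation against fixed number states shows that any limit point is an eigenvector of $B$ compressed to $V=0$. The variational principle shows that it is the lowest one. Thus $\Psi$ converges, up to a phase, to a Gaussian state $\Psi_\infty$. In particular, $\Psi$ is unique for large $N$.

If $q<q_g$, then $\cE\ge e_*+(q_g-q)v$. So $u$ is the unique nondegenerate global minimum, and~\eqref{coer} holds with $\Lambda=0$. If $q>q_h$, then $\cE\le e_*-(q-q_h)v$, and the set $v=0$ is a single point. The same argument then gives $Ne_*-H\ge c\,\cN-C$. Both properties persist for nearby couplings. In either case, energy conservation and~\eqref{init} give $\langle V(t)\rangle\le\langle\cN(t)\rangle\le C$. This proves (a).

\medskip\noindent\emph{Choice of a reference point.}
From now on, $u$ is neither a global minimum nor a global maximum. Adding $\sum_jt_jn_j$ over the $r$ modes, with small $t$, preserves this property and leaves $u$ unchanged. Let $\pm i\omega_1,\dots,\pm i\omega_r$ be the eigenvalues of the linear flow generated by $B$.

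For $k\in\mathbb Z^r\setminus\{0\}$, the product of $k\cdot\omega$ over all permutations and sign changes of the $\omega_j$ is a polynomial in $t$. It is not identically zero, because $\omega_j\approx t_j$ for large generic $t$. Hence the $\omega_j$ are rationally independent for almost every $t$. We fix such couplings $\theta_0$ inside the given neighborhood. The linear flow then has simple eigenvalues. If some $\omega_j$ is not real, part (b) follows from the next lemma.

\medskip\noindent\textbf{Lemma 1.} \emph{Suppose that the linear flow is diagonalizable and that the largest real part of its eigenvalues is $\lambda>0$. Then $\langle V(T)\rangle\ge cN$ at a time $T=(2\lambda)^{-1}\ln N+O(1)$.}

\emph{Proof.} Extend $H$ to all number states with $\cN\le N$. For nonzero residues, use the same formula compressed to $\cN\le\delta_0N$. On the remaining states outside the sector, set $H=Ne_*$. The sector stays invariant, and $\|H-Ne_*\|\le CN$. In this proof $\chi$ stands for $\chi(4\cN/\delta_0N)$. By the commutator rule, a polynomial $P$ of degree $k=1$ or $2$ satisfies
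\begin{equation}
i[H,\chi P\chi]=\chi\, i[B,P]\,\chi+N^{-1/2}A,\qquad A\text{ of order }k+1 .
\label{comm}
\end{equation}

Let $\xi_1,\dots,\xi_{2r}$ be a basis of linear eigenfunctionals of the flow. The form $\sum_i|\xi_i|^2$ is positive definite and grows at rate at most $2\lambda$. Let $Q_0$ be its Weyl quantization, and put $Q=\chi Q_0\chi+(1-\chi^2)(\cN+1)$. Then
\[
c(\cN+1)\le Q\le CN,\qquad i[H,Q]\le2\lambda Q+CN^{-1/2}(\cN+1)^{3/2}.
\]
Write $J=\cN+1$. The double commutator $[J^{1/2},[J^{1/2},Q]]$ is bounded, so $\tfrac12(JQ+QJ)\ge cJ^2-C$. Cauchy--Schwarz gives $J^2\le CQ^2$, and operator monotonicity then gives $J^{3/2}\le CQ^{3/2}$.

Fix $T\ge0$, and set $b(t)=Ne^{2\lambda(t-T)}$, $G=(Q+b)^{-1}$ and $F(t)=\langle QG\rangle_t$. Then
\[
\dot F=b\,\big\langle G\,(i[H,Q]-2\lambda Q)\,G\big\rangle
\le CbN^{-1/2}\langle Q^{3/2}G^2\rangle\le C\sqrt{b/N}\,F .
\]
Since $\int_0^T\sqrt{b/N}\,dt\le1/\lambda$, we obtain $F(T)\le CF(0)\le Ce^{2\lambda T}/N$. As $Q\le CN$, it follows that
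\begin{equation}
\langle\cN+1\rangle_T\le Ce^{2\lambda T}\qquad\text{for all }T\ge0 .
\label{upper}
\end{equation}

Now take an eigenfunctional with $\dot\xi=z\xi$ and $\operatorname{Re}z=\lambda$. Let $X_t$ be the quantization of $\operatorname{Re}(e^{-zt}\xi)$, multiplied by $\chi$ on both sides. By~\eqref{comm}, $\partial_tX_t+i[H,X_t]$ equals $e^{-\lambda t}N^{-1/2}$ times an operator of order 2. Also $\pm i[X_t,\cN]\le C(\cN+1)$, so conjugation by $e^{i\tau X_t}$ with $|\tau|\le1$ changes $\cN+1$ by at most a constant factor. Duhamel's formula and~\eqref{upper} give
\[
\Big|\frac d{dt}\langle\cos X_t\rangle_t\Big|\le Ce^{\lambda t}/\sqrt N .
\]
The initial value $\langle\cos X_0\rangle$ tends to a limit below $1$, because $\Psi_\infty$ is Gaussian. Choose $e^{\lambda T}=\gamma\sqrt N$ with a small fixed $\gamma$. Then
\[
c\le\langle1-\cos X_T\rangle_T\le\tfrac12\langle X_T^2\rangle_T\le Ce^{-2\lambda T}\langle\cN+1\rangle_T .
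\]
Thus $\langle\cN\rangle_T\ge cN$, and~\eqref{coer} with~\eqref{init} gives $\langle V\rangle_T\ge cN$. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{For each $N$, the couplings at which $H$ has a degenerate eigenvalue in the sector lie in an algebraic subset of $\mathcal C$ of codimension at least two.}

\emph{Proof.} Allow non-Hermitian couplings, which form the complexification of $\mathcal C$. Let $\Sigma$ be the set on which some eigenvalue has two independent eigenvectors. It is an algebraic cone, since it is the set on which $1,H,\dots,H^{D-1}$ are linearly dependent, where $D$ is the dimension of the sector. It suffices to show that $\Sigma$ has complex codimension at least two. Suppose instead that it contains the zero set of a nonconstant homogeneous polynomial $g$.

In this proof, $x,x',x''$ are occupation vectors of all $d$ modes. The diagonal Hamiltonians are the polynomials $P(x)$ of degree at most two. Among them, $\Sigma$ is the union of the hyperplanes $P(x)=P(x')$ with $x\ne x'$. Hence $g$ vanishes on one entire hyperplane $\Pi$.

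At a generic $P_0\in\Pi$, the degenerate pairs are exactly those that define $\Pi$. No eigenvalue is triple, because a product of two affine functions can vanish at $x$ and $x'$ but not at $x''$. Testing with linear $P$ shows that all these pairs have parallel differences $x'-x$. We orient them in the same direction.

Order the modes so that $m_j$ is nondecreasing, and let $C_e(x)=x_1+\dots+x_e$. Call $e$ a \emph{spin edge} if $m_{e+1}=m_e+1$. The sum of $C_e$ over spin edges is constant in the sector. Define
\[
\ell(x'')=-\sum_e\operatorname{sgn}\!\big[C_e(x)-C_e(x')\big]\,C_e(x'') .
\]
This function is the same for all our pairs. Let $T$ be the sum of all $L_z$-conserving one- and two-body monomials that strictly increase $\ell$. Its matrix elements are nonnegative.

We claim that repeated application of $T$ connects $x$ to $x'$. At an intermediate $x''\ne x'$, put $D_e=C_e(x'')-C_e(x')$, with $D_0=D_d=0$. If $e$ is the first index with $D_e>0$, mode $e$ is occupied, and moving one atom to $e+1$ lowers $D_e$ by one. If $e'$ is the last index with $D_{e'}<0$, mode $e'+1$ is occupied, and moving one atom to $e'$ raises $D_{e'}$ by one.

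If either index exists and is not a spin edge, we make that one-body move. Otherwise, the sum rule shows that both exist and are spin edges, and we make both moves together. When they draw on the same mode, that mode holds at least $D_e-D_{e'}\ge2$ atoms. Each step conserves $L_z$, reduces $\sum_e|D_e|$ without reversing any sign, and increases $\ell$. This proves the claim.

For $P\in\Pi$, the matrix $P+\tau T$ is triangular when the states are ordered by $\ell$. Back substitution shows that the double eigenvalue $E=P(x)=P(x')$ has two eigenvectors only if
\begin{equation}
\sum_{x=x^{(0)}\to\cdots\to x^{(p)}=x'}\tau^p\,
\frac{\prod_{i=1}^p\langle x^{(i)}|T|x^{(i-1)}\rangle}{\prod_{i=1}^{p-1}\big[E-P(x^{(i)})\big]}=0 .
\label{amp}
\end{equation}
For $P=[\ell-\ell(x)][\ell-\ell(x')]$, which lies in $\Pi$, every term is positive when $\tau>0$. So for generic $P_0\in\Pi$, Eq.~\eqref{amp} fails for all the pairs and all small $\tau\ne0$.

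Choose a diagonal $P_1\notin\Pi$. For small $\sigma\ne0$, the triangular matrix $P_0+\sigma P_1+\tau T$ has simple spectrum. Hence the origin is an isolated point of $\Sigma$ in the $(\sigma,\tau)$ plane. But $g$ vanishes there, and a polynomial in two complex variables has no isolated zero. This is a contradiction. $\square$

\medskip\noindent\emph{Approximate eigenstates.}
It remains to treat the case in which all $\omega_j$ are real at $\theta_0$. We use the family
\begin{equation}
H(q,s)=H(\theta_0)-qV-sV_2,\qquad V_2={:}V^2{:}/N,\qquad 0\le V_2\le V ,
\end{equation}
on a small fixed square around $(0,0)$. Neither $u$ nor $\Psi$ depends on $(q,s)$, and $B$ depends only on $q$. A Bogoliubov transformation gives $B=\sum_j\omega_j(q)\tilde n_j+\text{const}$, where the $\omega_j$ are smooth and may have either sign.

We write $|n\rangle$ for the quasiparticle number states and $|n|=\sum_jn_j$. The frequencies are simple, so each $|n\rangle$ has a definite residue. We keep only those of residue zero.

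By first-order perturbation theory, the part of $B+\Lambda V$ that is diagonal in the quasiparticles is $\sum_j(\omega_j-\Lambda\omega_j')\tilde n_j$ plus a constant. The quadratic form of $B+\Lambda V$ is positive definite, so
\begin{equation}
\omega_j-\Lambda\,\omega_j'\ge c\qquad\text{for all }j .
\label{kappa}
\end{equation}
Fix $0<\varepsilon<1$, and put $R=N^{1-\varepsilon}$ and $\Delta=N^{-r-1}$.

\medskip\noindent\textbf{Lemma 3.} \emph{On a sufficiently small square there are unit vectors $\psi_n$ and energies $E_n$, for $|n|\le R$, which depend smoothly on $(q,s)$ and have the following properties.}
\begin{enumerate}
\item[(i)] \emph{$\|(H-E_n)\psi_n\|\le\Delta^2$, and $\psi_0-|0\rangle\to0$.}
\item[(ii)] \emph{$E_0-Ne_*$ and its first derivatives are bounded. Moreover, $F_n:=E_n-E_0=\omega(q)\cdot n+O(|n|^2/N)$, and this error bound also holds for first derivatives.}
\item[(iii)] \emph{Every unit vector $\varphi$ in the sector satisfies $\langle\varphi|\cN|\varphi\rangle\ge cR\big(1-\sum_{|n|\le R}|\langle\psi_n|\varphi\rangle|^2\big)-C$.}
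\end{enumerate}

\emph{Proof.} This is a quantum Birkhoff normal form~\cite{Birkhoff}. Put $L=N^{1-\varepsilon/2}$, and choose $K$ with $L(L/N)^{(K+1)/2}=o(\Delta^2)$. Shrink the square so that $k\cdot\omega(q)\ne0$ for all integer vectors with $0<\sum_j|k_j|\le K+2$.

A quasiparticle monomial that changes $n$ by $k$ is an eigenvector of $[B,\cdot\,]$ with eigenvalue $k\cdot\omega$. We can therefore remove the nondiagonal monomials from~\eqref{exp} order by order. This gives $S=\sum_{k=1}^KN^{-k/2}S_k$, with Hermitian polynomials $S_k$ of degree at most $k+2$ that conserve the residue. Through order $N^{-K/2}$, the formal series $e^{iS}He^{-iS}$ equals
\[
Z=Ne_*+B+\sum_{1\le l\le K/2}N^{-l}Z_l(\tilde n),\qquad \deg Z_l\le l+1 .
\]
Odd orders are absent because monomials of odd degree are not diagonal.

Now set $U=\exp(i\chi S\chi)$ with $\chi=\chi(\cN/L)$. Expand $UHU^\dagger$ in nested commutators, using Taylor's formula with remainder. By the commutator rule, a term with prefactor $N^{-k/2}$ has order $k+2$, and hence norm $O\big(L(L/N)^{k/2}\big)$. On $\cN\le L/2$ the cutoffs have no effect on these terms. Therefore
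\[
\|(UHU^\dagger-Z)\,1_{\cN\le L/2}\|=o(\Delta^2).
\]
Since $\langle n|\cN^p|n\rangle\le C_p(1+|n|)^p$ for every $p$, the part of $|n\rangle$ with $\cN>L/2$ is smaller than any power of $1/N$. Let $\psi_n$ be $U^\dagger1_{\cN\le L/2}|n\rangle$, normalized, and let $E_n$ be the eigenvalue of $Z$ on $|n\rangle$. Then (i) and (ii) hold, where we also use $\|\chi S\chi|0\rangle\|=O(N^{-1/2})$.

Finally, $\pm i[\chi S\chi,\cN]\le C(\cN+1)$. This implies $U^\dagger\big(\sum_j\tilde n_j\big)U\le C(\cN+1)$, which gives (iii). $\square$

\medskip\noindent\emph{Proof of part (b).}
We first count levels. Up to $o(1)$, a diagonal element of $(H/N)^k$ in the occupation basis is the average of $\cE^k$ over all mode phases. The scaled occupation vectors equidistribute in their polytope. By the method of moments, the distribution of the eigenvalues of $H(q,s)/N$ converges to that of $\cE-qv-sv^2$ under the uniform measure on occupations and phases. For small $(q,s)$ this function is analytic in the interior and nonconstant, so its level sets have measure zero.

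Fix a small $s_1>0$. The set $v>0$ is connected and dense. On it, $(\cE-e_*)/v^2$ takes both signs, because $u$ is neither a minimum nor a maximum. Hence the region $0<\cE-e_*<s_1v^2$ has positive measure. Let $k_-$ and $k_+$ be the numbers of eigenvalues in $(-\infty,E_0-\Delta)$ and $(-\infty,E_0+\Delta]$, respectively. Whenever $(q_N,s_N)\to(0,s_1)$, we conclude that
\begin{equation}
k_-(q_N,s_N)-k_+(0,0)\ge cN^r .
\label{weyl}
\end{equation}

Next we construct a path. For $0<|n|\le R$, call the set $|F_n|\le2\Delta$ a \emph{strip}. There are $O(R^r)$ strips. In the strip labeled by $n$, Lemma 3(ii) gives $\omega\cdot n=o(|n|)$. With~\eqref{kappa}, this yields
\begin{equation}
-\partial_qF_n\ge c|n|,\qquad|\partial_sF_n|\le CN^{-\varepsilon}|n| .
\label{slopes}
\end{equation}
Starting at $(0,0)$, we increase $s$ by the following rule. If the current point lies in a strip, we take a \emph{steep step}, in which $s$ increases by $\Delta$ and $dq/ds=-2$. Otherwise, we follow a \emph{gentle segment}, with $dq/ds=-N^{-\varepsilon/2}$, until we meet a strip. We stop when $s$ reaches $s_1$, completing any step in progress.

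By~\eqref{slopes}, $F_n$ increases along both directions while the path is in its strip. So no strip is entered twice. On steep steps the rate of increase is at least $c$, so only $O(1)$ steps can begin in any one strip. There are thus $O(R^r)$ steep steps. The total change of $q$ is $O(N^{-\varepsilon/2}+R^r\Delta)=o(1)$, and~\eqref{weyl} applies to the endpoint.

The path consists of finitely many straight segments. By Lemma 2, an arbitrarily small translation in $\mathcal C$ makes the spectrum simple along the whole path. We make such a translation and keep the same $\psi_n$ and $E_n$. At fixed $N$ it can be taken so small that all our estimates survive.

Let $|j\rangle$ be the eigenvectors in order of increasing energy $\epsilon_j$. Define
\[
W_k=\sum_{j\le k}|\langle j|\psi_0\rangle|^2,\qquad\mu=\min\{k:\ W_k\ge1/2\}.
\]
Each $W_k$ is continuous along the path. By Lemma 3(i), the weight of $\psi_0$ outside the window $|\epsilon_j-E_0|\le\Delta$ is $o(1)$. Hence $k_-<\mu\le k_+$. By~\eqref{weyl}, $\mu$ increases by at least $cN^r$ over the whole path.

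A steep step increases $\mu$ by at most a constant. To see this, let $A$ and $A'$ be the values of $H-E_0$ before and after the step. Using $V_2\le V$, Lemma 3(ii) and then~\eqref{coer}, we find
\[
A'\ge A+\Delta(V-C)\ge(1-\Delta/\Lambda)A+\Delta(c\,\cN-C).
\]
The last term is at least $3\Delta$ on a subspace of bounded codimension. A vector in that subspace with $\langle A'\rangle\le\Delta$ has $\langle A\rangle<-\Delta$. The min--max principle gives $k_+'\le k_-+C$, and so $\mu'\le\mu+C$.

All steep steps together therefore increase $\mu$ by at most $O(R^r)=o(N^r)$. It follows that $\mu$ increases on some gentle segment. By continuity, that segment contains a point at which $W_k=1/2$ for some $k$. At this point
\begin{equation}
|\langle j|\psi_0\rangle|^2\le\tfrac12\quad\text{for all }j,\qquad|F_n|\ge2\Delta\quad\text{for }0<|n|\le R .
\label{half}
\end{equation}

Take any eigenvector in the window. For $n\ne0$ we have $|\epsilon_j-E_n|\ge\Delta$, so Lemma 3(i) gives $|\langle\psi_n|j\rangle|=O(\Delta)$. The sum of these squared overlaps is $O(R^r\Delta^2)=o(1)$. Lemma 3(iii) and~\eqref{half} now give $\langle j|\cN|j\rangle\ge cR$. Since $\epsilon_j=Ne_*+O(1)$, Eq.~\eqref{coer} gives $\langle j|V|j\rangle\ge cR$.

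The centered Gaussian states $|0\rangle$ and $\Psi_\infty$ have nonzero overlap. So $|\langle\psi_0|\Psi\rangle|\ge c$, and $\Psi$ has weight at least $c$ in the window. Because the spectrum is simple,
\begin{equation}
\Theta_N\ge\overline V_N=\sum_j|\langle j|\Psi\rangle|^2\langle j|V|j\rangle\ge cN^{1-\varepsilon}.
\label{final}
\end{equation}
As $\varepsilon$ is arbitrary, this proves (b).

\medskip\noindent\emph{Proof of part (c).}
The Hessian is now definite, so the $\omega_j$ are real and have one sign. We use the point~\eqref{half} again. For an eigenvector in the window, put $\varphi=\chi|j\rangle$ with $\chi=\chi(\cN/\delta_1N)$ and $\delta_1$ small. Then
\[
\langle\varphi|H-\epsilon_j|\varphi\rangle=\tfrac12\langle j|[\chi,[H,\chi]]|j\rangle=O(1/N).
\]
On $\cN\le2\delta_1N$, the terms of~\eqref{exp} beyond $B$ are bounded by $C\sqrt{\delta_1}\,(1+\sum_i\tilde n_i)$. With the sign of the frequencies, we therefore have there
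\[
\pm(H-E_0)\ge c\,(1-|0\rangle\langle0|)-C\sqrt{\delta_1}-o(1).
\]
Combining these relations with~\eqref{half} gives $\|\varphi\|^2\le\tfrac12+C\sqrt{\delta_1}+o(1)\le\tfrac34$. Thus $|j\rangle$ has $\cN>\delta_1N$ with probability at least $1/4$. Equation~\eqref{coer} gives $\langle j|V|j\rangle\ge cN$, and the sum in~\eqref{final} is at least $cN$. This proves (c).

\medskip\noindent\emph{Fixed couplings.}
At the couplings constructed for part (b), $\Psi$ is nondegenerate. So $\langle V(t)\rangle$ is continuous in $\theta$ nearby, for each fixed $N$ and $t$. Let $O_{N,\varepsilon}$ be the interior of the set on which $\Theta_N>N^{1-\varepsilon}$. By (b), the open set $\bigcup_{N\ge N_0}O_{N,\varepsilon}$ is dense in the region where $u$ is not a global extremum. Intersecting over all $N_0$ and rational $\varepsilon>0$, Baire's theorem gives the dense $G_\delta$ set stated in the main text.
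\end{widetext}

\end{document}
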